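\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Roots}{\mathrm{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\PH}{\mathbf{P}_{\mathrm{Her}}}
\newcommand{\PG}{\mathbf{P}_{\mathrm{Gram}}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
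\newtheorem{remark}[lemma]{Remark}

\title{Sharp convergence rates for the optimization of\\ trigonometric polynomials with crystallographic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trigonometric polynomial that is invariant under a Weyl group can be minimized with a hierarchy of semi--definite programs in generalized Chebyshev polynomials. Hubert, Metzlaff, Moustrou and Riener introduced this hierarchy and proved its convergence under an Archimedean hypothesis, without a rate. We show that the hypothesis always holds and determine the exact order of convergence. For objective functions of degree $k$ that are bounded by $1$, the worst error at order $d$ is $\Theta((k/d)^4)$ in type $\mathrm C$ and $\Theta((k/d)^2)$ in types $\mathrm A$, $\mathrm B$, $\mathrm D$ and $\mathrm G$, in every rank at least $2$.

The slower rate is caused by the matrix inequality that describes the orbit space. With the Gram matrix of Procesi and Schwarz in its place, the error is $O((k/d)^4)$ for every root system, although the orbit space has cusps. From rank $3$ on, no description gives a better exponent.

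The rates carry over to the computation of spectral bounds for chromatic numbers. We also confirm that the best spectral bound from a nonnegative measure on the regular hexagon is $25/7$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^n$ be the weight lattice of a root system with Weyl group $\W$, and let
\[
f(u)=\sum_{\mu\in\Omega}c_\mu\exp(-2\pi\mathrm i\sprod{\mu,u})
\]
be a real--valued trigonometric polynomial with $f(Au)=f(u)$ for all $A\in\W$. We are interested in its minimum $f^*$. Hubert, Metzlaff, Moustrou and Riener \cite{HMMR} write $f$ as a polynomial on the orbit space $\T$, which is the positivity locus of an explicit Hermite matrix \cite{HMR}. Matrix sums of squares of weighted degree $2d$ then give a lower bound $f^d$ for $f^*$. Their convergence theorem \cite[Theorem 3.5]{HMMR} rests on the Positivstellensatz of Scherer and Hol \cite{SH}. It says that $f^d\to f^*$ if the quadratic module of the matrix is Archimedean, a property that they enforce with an additional constraint. This article determines how fast $f^d$ converges.

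Rates for other hierarchies have been studied at length. The error is $O(d^{-2})$ for the preordering of the cube \cite{LS} and for trigonometric sums of squares on the torus \cite{BR}. For matrix inequalities, Huang \cite{Huang} proved a polynomial rate, with an exponent that depends on the constraint. The strongest general results are recent. Zhao and Gan \cite{ZG} show that the worst error for Archimedean systems of scalar constraints has order $(\log d)^4/d^2$, and that it has order $d^{-4}$ on the full torus. Taveira Blomenhofer et al.\ \cite{Opt} announce, with formal proofs in Lean, the same general rate, and the sharp rate $d^{-4}$ for the cube and under the linear independence constraint qualification.

The quartic rates do not apply to the hierarchy of \cite{HMMR}. A certificate on the torus involves all representations of $\W$, whereas here the semi--definite program has only two blocks. The constraint qualification cannot hold either. For an irreducible root system of rank $n\geq2$, the set $\T$ is the closure of its interior, but its tangent cone at the image of $u=0$ is a half--line. Thus the general theory offers $O((\log d)^4/d^2)$, provided that the Archimedean property is known.

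In Section \ref{sec_sym}, we prove that this property always holds and state our main result, Theorem \ref{thm_main}. Over all objective functions of weighted degree $k$ with $|f|\leq1$, the worst error is
\[
\sup_f\,(f^*-f^d)\asymp
\begin{cases}
(k/d)^4,&\mbox{for }\mathrm C_n,\\
(k/d)^2,&\mbox{for }\mathrm A_n,\ \mathrm B_n,\ \mathrm D_n,\ \mathrm G_2,
\end{cases}
\]
as soon as $n\geq 2$ and $k$ and $d/k$ exceed a constant. This covers every root system of rank at least $2$ for which the Hermite matrix is available. If one uses the Gram matrix of Procesi and Schwarz \cite{PS} instead, then the error is $O((k/d)^4)$ for all root systems, including the exceptional ones.

The univariate case shows where the proof starts. There $\T=[-1,1]$, and the identity
\[
1-T_\ell(z)^2=(1-z^2)\,U_{\ell-1}(z)^2
\]
certifies $|T_\ell|\leq1$ in a degree linear in $\ell$. It arises from the case $\ell=1$ by the dilation $u\mapsto\ell u$. In Section \ref{sec_upper}, we use dilations and a localization argument to certify, again in linear degree, the supremum norm of any invariant up to a constant factor. It then suffices to approximate $f-f^*$ uniformly by elements of the quadratic module. As in \cite{BR}, we do so by truncating a sum of squares of smooth functions. The latter comes from a version of the Fefferman--Phong decomposition \cite{FP,Guan} for reflection groups, in which only invariant functions and equivariant vector fields occur. Section \ref{sec_lower} contains the matching lower bounds. In Section \ref{sec_spectral}, we return to the spectral bounds for set avoiding graphs from \cite{HMMR}.

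\section{Crystallographic symmetries and quadratic modules}\label{sec_sym}

We recall the setting of \cite{HMMR} and rewrite the quadratic modules in terms of vector fields. Standard facts on root systems and reflection groups are taken from \cite[Chapitres V et VI]{Bou}. The letters $c$ and $C$ denote positive constants, which may change from line to line. Unless we say otherwise, they depend only on the root system.

\subsection{Root systems and the Chebyshev filtration}

Let $\Roots$ be an irreducible reduced root system in $\R^n$, $n\geq2$, with base $\rho_1,\ldots,\rho_n$, highest root $\rho_0$ and fundamental weights $\omega_1,\ldots,\omega_n$. The coroot lattice $\Lambda$ is dual to $\Omega$. We write $\nu\prec\mu$ if $\mu-\nu$ is a nonempty sum of positive roots. For $\mu\in\Omega$, set $\ee^\mu(u):=\exp(-2\pi\mathrm i\sprod{\mu,u})$. The \textbf{generalized cosines} are
\[
\cc_\mu:=\frac1{|\W|}\sum_{A\in\W}\ee^{A\mu}.
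\]
If $\mu=\sum_i\ell_i\omega_i$ is dominant, then $\prod_i\cc_{\omega_i}^{\ell_i}$ is a positive multiple of $\cc_\mu$ plus a combination of $\cc_\nu$ with dominant $\nu\prec\mu$. We refer to this as \textbf{triangularity}.

We have $\overline{\cc_{\omega_i}}=\cc_{\omega_{\sigma(i)}}$ for a permutation $\sigma$ with $\sigma^2=1$. Put $z_i:=\cc_{\omega_i}$ if $i=\sigma(i)$, and let $z_i,z_{\sigma(i)}$ be the real and imaginary part of $\cc_{\omega_i}$ if $i<\sigma(i)$. The real--valued invariant trigonometric polynomials form the polynomial algebra $\R[z]$, and $\T:=z(\R^n)$. Written in $z$, the $\cc_\mu$ are the generalized Chebyshev polynomials.

The \textbf{degree} $\deg\mu:=\max_{A\in\W}\sprod{A\mu,\rho_0^\vee}$ is a norm on $\R^n$ and equals $\sprod{\mu,\rho_0^\vee}$ for dominant $\mu$. For dominant $\nu\prec\mu$, we have $\deg\nu\leq\deg\mu$. The degree of a scalar or vector--valued trigonometric polynomial is the largest degree of its exponents. The elements of $\R[z]$ of degree at most $d$ form the space $\F_d$ of the \textbf{Chebyshev filtration}. We denote the supremum norm by $\norm{g}$ and the sum of the absolute values of the Fourier coefficients by $\norm{g}_1$.

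\subsection{Two descriptions of the orbit space}

Both descriptions $\T=\{z\,|\,\PP(z)\succeq0\}$ have the form $\PP=(\sprod{X_i,X_j})_{i,j}$, where the $X_i$ are vector--valued trigonometric polynomials.

The \textbf{Hermite matrix} $\PH$ is defined in types $\mathrm A,\mathrm B,\mathrm C,\mathrm D,\mathrm G$. Write $\W\omega_1\cup-\W\omega_1=\{\pm\mu_1,\ldots,\pm\mu_m\}$. For $\mathrm B_n,\mathrm C_n,\mathrm D_n$, we have $m=n$ and the $\mu_s$ are the standard basis vectors. For $\mathrm A_n,\mathrm G_2$, we have $m=n+1$ and the $\mu_s$ are the vertices of a regular simplex centered at $0$. With $\theta_s:=2\pi\sprod{\mu_s,u}$, we take
\[
X_j:=(\sin\theta_s\,\cos^{j-1}\theta_s)_{1\leq s\leq m}\qquad(1\leq j\leq m).
\]
Expanding $\sin^2\theta\cos^{i+j-2}\theta$ in cosines of multiples of $\theta$ shows that $\PH$ is $2m$ times the matrix of \cite[Theorem 2.9]{HMMR}. The isomorphic root systems $\mathrm B_2$ and $\mathrm C_2$ have different Hermite matrices, so we keep them apart.

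The \textbf{Gram matrix} $\PG$ of \cite{PS} is defined in all types, by $X_j:=\nabla z_j$ for $1\leq j\leq n$. Its entries in the Chebyshev basis are obtained from the bilinear formula
\[
\sprod{\nabla\cc_\mu,\nabla\cc_\nu}=-\frac{4\pi^2}{|\W|}\sum_{A\in\W}\sprod{\mu,A\nu}\,\cc_{\mu+A\nu}.
\]

From now on, $\PP$ is one of these matrices and $D$ is minimal such that its entries lie in $\F_{2D}$. Let $\X_N(\PP):=\{\sum_jq_jX_j\,|\,q_j\in\F_N\}$. Since $\mathrm{Trace}(\PP\,qq^t)=|\sum_jq_jX_j|^2$, the \textbf{truncated quadratic module} of \cite{HMMR} is
\[
\QM(\PP)_d=\Big\{\sum_ip_i^2+\sum_i|Y_i|^2\ \Big|\ p_i\in\F_d,\ Y_i\in\X_{d-D}(\PP)\Big\}\subseteq\F_{2d}.
\]
The union over all $d$ is $\QM(\PP)$. A vector field $X:\R^n\to\R^n$ is \textbf{equivariant} if $X(Au)=AX(u)$ for all $A\in\W$. The first part of the next lemma is a multiplicative form of a theorem of Solomon \cite{Sol}.

\begin{lemma}\label{lem_fields}~
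\begin{enumerate}
\item Every equivariant trigonometric vector field of degree at most $N$ lies in $\X_N(\PG)$.
\item In type $\mathrm C$, we have $\X_N(\PG)\subseteq\X_{N+C}(\PH)$ and $\X_N(\PH)\subseteq\X_{N+C}(\PG)$.
\item For every $g\in\QM(\PP)$, there is $C_g$ such that $g(\ell\,\cdot)\in\QM(\PP)_{C_g(\ell+1)}$ for all integers $\ell\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1.} We allow complex coefficients and take real parts at the end. A field $\sum_\mu a_\mu\ee^\mu$ is equivariant if and only if $a_{A\mu}=Aa_\mu$ for all $A$ and $\mu$. Let $\mu$ be maximal among its dominant exponents. The vector $a_\mu$ is fixed by the simple reflections that fix $\mu$. Hence it is a combination of those $\omega_i$ for which $\mu-\omega_i$ is dominant. For such $i$, the field $\cc_{\mu-\omega_i}\nabla\cc_{\omega_i}$ is equivariant, its coefficient at $\mu$ is a nonzero multiple of $\omega_i$, and its other exponents are $\prec\mu$. We subtract a combination of these fields to remove $a_\mu$ and conclude by induction.

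\emph{2.} Here $z_i$ is a multiple of the elementary symmetric function $e_i$ of the $\cos\theta_s$. Thus $\nabla z_i$ is a multiple of $\sum_{j=1}^i(-1)^{j-1}e_{i-j}X_j$, where the $X_j$ belong to $\PH$. Conversely, these $X_j$ are equivariant and \emph{1.}\ applies.

\emph{3.} It suffices to show $X_j(\ell\,\cdot)\in\X_{C(\ell+1)}(\PP)$. For $\PG$, and for $\PH$ in type $\mathrm C$, this follows from \emph{1.}\ and \emph{2.} In the other types, $\W$ permutes the $\pm\mu_s$. So the substitution
\begin{equation}\label{eq_subst}
\R^n\to\R^m,\quad u\mapsto(\sprod{\mu_1,u},\ldots,\sprod{\mu_m,u})
\end{equation}
turns invariants of $\mathrm C_m$ into invariants of $\Roots$, and multiplies degrees by at most a constant. It turns the $X_j$ of $\mathrm C_m$ into those of $\Roots$, so the claim is inherited from $\mathrm C_m$.
\end{proof}

\subsection{The hierarchy and its order of convergence}

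A linear functional $\LL\in\F_{2d}^*$ is \textbf{feasible of order $d$} if $\LL(1)=1$ and $\LL\geq0$ on $\QM(\PP)_d$. For $d\geq D$ and $f\in\F_{2d}$, the \textbf{Chebyshev moment and SOS hierarchy} of \cite{HMMR} is
\[
f^d_{\mathrm{mom}}:=\inf\{\LL(f)\,|\,\LL\mbox{ feasible of order }d\},\qquad
f^d_{\mathrm{sos}}:=\sup\{\lambda\,|\,f-\lambda\in\QM(\PP)_d\}.
\]
The vectors $X_j(u)$ are linearly independent for almost all $u$, by the Vandermonde determinant for $\PH$ and by the algebraic independence of the $z_j$ for $\PG$. Hence integration over $\R^n/\Lambda$ is strictly feasible for the moment problem. By semi--definite duality, the two bounds agree, and we denote them by $f^d$. Evaluation at a minimizer gives $f^d\leq f^*$. The \textbf{worst error} is
\[
E_\PP(k,d):=\sup\{f^*-f^d\,|\,f\in\F_k,\ \norm f\leq1\}.
\]

\begin{theorem}\label{thm_main}
Let $\Roots$ be irreducible of rank $n\geq2$. Set $\kappa:=2$ if $\PP=\PH$ and $\Roots$ has type $\mathrm A$, $\mathrm B$, $\mathrm D$ or $\mathrm G$. Set $\kappa:=4$ if $\PP=\PH$ and $\Roots$ has type $\mathrm C$, or if $\PP=\PG$. There are $c,C,k_0>0$, depending only on $\Roots$, with the following properties.
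\begin{enumerate}
\item The quadratic module $\QM(\PP)$ is Archimedean.
\item For $k\geq1$ and $d\geq Ck$, we have $E_\PP(k,d)\leq C\,(k/d)^\kappa$.
\item Assume $(\Roots,\PP)\neq(\mathrm A_2,\PG)$. For $k\geq k_0$ and $d\geq Ck$, we have $E_\PP(k,d)\geq c\,(k/d)^\kappa$. Moreover, there is a single $f\in\F_{k_0}$ with $f^*-f^d\geq c\,d^{-\kappa}$ for all large $d$.
\end{enumerate}
\end{theorem}

We prove the first statement now, the second in Section \ref{sec_upper} and the third in Section \ref{sec_lower}.

\subsection{The Archimedean property}

Let $M$ be a quadratic module in a commutative $\R$--algebra. An element $a$ is \textbf{bounded} if $K\pm a\in M$ for some real $K>0$, and $M$ is \textbf{Archimedean} if all elements are bounded. In $\R[z]$, Schm\"udgen's theorem \cite{Schm} shows that this is equivalent to the existence of $p\in M$ with $\{p\geq0\}$ compact. The next lemma is standard, see \cite[Chapter 5]{Mar} for background.

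\begin{lemma}\label{lem_bounded}
The bounded elements form a subalgebra. Every element that is integral over it is bounded.
\end{lemma}
\begin{proof}
If $K\pm a\in M$, then $2K(K^2-a^2)=(K+a)(K-a)^2+(K-a)(K+a)^2\in M$. So $a^2$ is bounded, and products follow by polarization. An integral element satisfies an equation $t^{2N}=\sum_{j<2N}a_jt^j$ with $K^2-a_j^2\in M$. Write $j=i+i'$ with $i\leq N$ and $i'<N$. For $\varepsilon:=1/(4N)$, we have
\[
\varepsilon t^{2i}+\frac{K^2}{4\varepsilon}t^{2i'}-a_jt^j
=\varepsilon\Big(t^i-\frac{a_j}{2\varepsilon}t^{i'}\Big)^2+\frac{K^2-a_j^2}{4\varepsilon}t^{2i'}\in M.
\]
Summing over $j$ gives $Q(t)\in M$ for a real univariate polynomial $Q$ of degree $2N$ with negative leading coefficient. For large $K'$, the polynomials $K'\pm x-Q(x)$ are nonnegative on $\R$ and thus sums of squares. Hence $K'\pm t\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (1)]
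Let $\PP=\PG$. The linear form $\mathrm{ht}(\mu):=\sum_{\rho>0}\sprod{\mu,\rho^\vee}$ is positive on positive roots. Give $z_i$ the positive integer weight $h_i:=\mathrm{ht}(\omega_i)=h_{\sigma(i)}$. By triangularity, $\cc_\mu$ is a polynomial in $z$ of weight at most $\mathrm{ht}(\mu)$ for dominant $\mu$. Put $a_i:=4\pi^2\sprod{\omega_i,\omega_{\sigma(i)}}$, which is positive because $\Roots$ is irreducible. In the invariant
\[
|\nabla\cc_{\omega_i}|^2+a_i\,|\cc_{\omega_i}|^2,
\]
the exponent $\omega_i+\omega_{\sigma(i)}$ cancels and all other exponents are $\prec\omega_i+\omega_{\sigma(i)}$. So its weight is less than $2h_i$. With $N:=h_1\cdots h_n$, the polynomial
\[
p:=\sum_{i=1}^n|\cc_{\omega_i}|^{2N/h_i-2}\,|\nabla\cc_{\omega_i}|^2\in\QM(\PG)
\]
therefore has the part $-\sum_ia_i|\cc_{\omega_i}|^{2N/h_i}$ of highest weight. Since $|\cc_{\omega_i}|^2$ equals $z_i^2$ or $z_i^2+z_{\sigma(i)}^2$, this part is negative for $z\neq0$. Hence $\{p\geq0\}$ is compact.

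By Lemma \ref{lem_fields}, this also settles $\PH$ in type $\mathrm C$. In the other types, the substitution \eqref{eq_subst} shows that all symmetric polynomials in the $\cos\theta_s$ are bounded. The functions $\exp(\pm\mathrm i\theta_s)$ are roots of $\prod_s(x^2-2x\cos\theta_s+1)$, and every $\ee^\mu$ has a power that is a monomial in them. So every trigonometric polynomial is integral over the bounded elements, and Lemma \ref{lem_bounded} applies.
\end{proof}

\section{Upper bounds for the error of the hierarchy}\label{sec_upper}

We first show that feasible functionals are uniformly bounded in the supremum norm. Then we approximate a nonnegative invariant by elements of the quadratic module.

Fix a real, even and $\W$--invariant Schwartz function $\Phi$ whose Fourier transform $\widehat\Phi$ equals $1$ near $0$ and is supported in $\{\deg\leq1\}$. Its integral is $1$ and its other moments vanish. For $t>0$, set $\Phi_t(u):=t^n\Phi(tu)$.

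\subsection{Feasible functionals are bounded}

The following certificate uses the Fourier coefficients. On the cube, the $\ell_1$--norm of the Chebyshev coefficients plays the same role in \cite{GKV}.

\begin{proposition}\label{prop_wiener}
For $N\geq1$ and $g\in\F_N$, we have $C\norm g_1\pm g\in\QM(\PP)_{CN}$.
\end{proposition}
\begin{proof}
If $g=\sum_\mu c_\mu\ee^\mu$, then $g=\sum_\mu\Re(c_\mu\cc_\mu)$. So it suffices to show that $C\pm\Re\cc_\mu$ and $C\pm\Im\cc_\mu$ lie in $\QM(\PP)_{CN}$ for dominant $\mu=\sum_i\ell_i\omega_i$ of degree at most $N$. Note that $0\leq\ell_i\leq N$.

Let $\mathcal A$ be the algebra of real trigonometric polynomials in $n$ vector variables $u^{(1)},\ldots,u^{(n)}$ that are invariant under the simultaneous action of $\W$. Let $M$ be the quadratic module of $\mathcal A$ generated by all $g(u^{(i)})$ with $g\in\QM(\PP)$. By Theorem \ref{thm_main} (1), the $z_j(u^{(i)})$ are bounded. They generate the invariants of the finite group $\W^n$, over which $\mathcal A$ is integral. Hence $M$ is Archimedean by Lemma \ref{lem_bounded}. For
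\[
\Psi:=\frac1{|\W|}\sum_{A\in\W}\prod_{i=1}^n\ee^{A\omega_i}(u^{(i)}),
\]
we can therefore fix representations of $C\pm\Re\Psi$ and $C\pm\Im\Psi$ as finite sums $\sum_jp_j^2\,g_j(u^{(i_j)})$ with $p_j\in\mathcal A$ and $g_j\in\QM(\PP)$. They do not depend on $\mu$. Now substitute $u^{(i)}=\ell_iu$. Then $\Psi$ becomes $\cc_\mu$, each $p_j$ becomes an element of $\F_{CN}$, and each $g_j(u^{(i_j)})$ becomes an element of $\QM(\PP)_{CN}$ by Lemma \ref{lem_fields}.
\end{proof}

The ratio $\norm g_1/\norm g$ is unbounded as $N$ grows. It stays bounded for functions that are concentrated near one orbit at the scale $1/N$, and we reduce to those.

\begin{theorem}\label{thm_sup}
Let $N\geq1$ and $d\geq CN$. If $\LL$ is feasible of order $d$, then $|\LL(g)|\leq C\norm g$ for all $g\in\F_N$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop_wiener}, we have $|\LL(p^2w)|\leq C\norm w_1\LL(p^2)$ for $p\in\F_N$ and $w\in\F_{3N}$. Taking $p=a\pm b$ gives
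\begin{equation}\label{eq_polar}
|\LL(abw)|\leq C\norm w_1\,(\LL(a^2)+\LL(b^2))\qquad(a,b\in\F_N,\ w\in\F_{3N}).
\end{equation}
All integrals below are taken for the probability Haar measure on $\R^n/\Lambda$. Let $\delta(u,v)$ be the distance between the orbits of $u$ and $v$ under $\W\ltimes\Lambda$, and put $J(u,v):=1+N\delta(u,v)$. Then $J(v,v')\leq J(u,v)J(u,v')$ and $\int J(u,v)^{-n-1}\,\mathrm du\leq CN^{-n}$. Define
\[
\varphi:=\sum_{\mu\in\Omega}\widehat\Phi(\mu/N)\,\ee^\mu\quad\mbox{and}\quad
\eta_v(u):=\frac1{|\W|}\sum_{A\in\W}\varphi(u-Av).
\]
We have $\eta_v\in\F_N$ and $\int\eta_v\,\mathrm dv=1$. By Poisson summation, $\varphi$ is a constant multiple of the periodization of $\Phi_N$. Hence $|\eta_v(u)|\leq CN^nJ(u,v)^{-4n-4}$.

Let $\norm g\leq1$. The invariant $\eta_v\eta_{v'}g$ has at most $CN^n$ nonzero Fourier coefficients, so
\begin{equation}\label{eq_decay}
\norm{\eta_v\eta_{v'}g}_1\leq CN^n\int|\eta_v\eta_{v'}|\,\mathrm du\leq CN^{2n}J(v,v')^{-3n-3}.
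\end{equation}
Given $v_1,\ldots,v_4$, we apply \eqref{eq_decay} to a pair that maximizes $J$, and use the two other factors as $a$ and $b$ in \eqref{eq_polar}. This yields
\[
|\LL(\eta_{v_1}\eta_{v_2}\eta_{v_3}\eta_{v_4}g)|\leq CN^{2n}\sum_{i=1}^4\LL(\eta_{v_i}^2)\prod_{j\neq i}J(v_i,v_j)^{-n-1}.
\]
Integrating over all four points, we obtain $|\LL(g)|\leq CN^{-n}\LL(w)$, where
\[
w:=\int\eta_v^2\,\mathrm dv=\frac1{|\W|^2}\sum_{A,B\in\W}\sum_{\mu\in\Omega}\widehat\Phi(\mu/N)^2\,\ee^{A\mu-B\mu}\in\F_{2N}.
\]
Since $\norm w_1\leq CN^n$, Proposition \ref{prop_wiener} gives $\LL(w)\leq CN^n$.
\end{proof}

\subsection{A Fefferman--Phong decomposition for reflection groups}

In this subsection, $\Gamma$ is either a finite reflection group on a Euclidean space $V$, possibly trivial, or the group $\W\ltimes k\Lambda$ with $k\geq1$ on $V=\R^n$. Its reflecting hyperplanes are called \textbf{walls}. A map $G=(p,X):V\to\R\oplus V$ is \textbf{equivariant} if $p(\gamma x)=p(x)$ and $X(\gamma x)=\gamma'X(x)$ for all $\gamma\in\Gamma$, where $\gamma'$ is the linear part.

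The scale function and the induction on the dimension in the next proof are those of Fefferman and Phong \cite{FP}, see also \cite{Guan}. Averaging their decomposition over $\Gamma$ would introduce arbitrary representations. We avoid this by centering the local pieces on the walls and by splitting off a whole eigenspace of the Hessian at once.

\begin{theorem}\label{thm_FP}
Let $f\geq0$ be smooth and $\Gamma$--invariant, with support compact modulo $\Gamma$ and $\norm{\nabla^jf}\leq M_j$ for all $j\geq0$. For $0<h\leq1$, there are finitely many smooth equivariant maps $G_i$ and numbers $r_i\in[h,C]$, such that
\begin{enumerate}
\item $\norm{f-\sum_i|G_i|^2}\leq Ch^4$,
\item $\norm{\nabla^jG_i}\leq Cr_i^{2-j}$ for $0\leq j\leq4$, and
\item every point lies in the support of at most $C$ of the $G_i$.
\end{enumerate}
Here $C$ depends only on the sequence $(M_j)$ and on $\Gamma$, respectively $\Roots$. It is independent of $h$ and $k$.
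\end{theorem}
\begin{proof}
All constants in this proof have the stated dependence. We use induction on $\dim V$. For $V=0$, take $G_1=(\sqrt f,0)$ and $r_1=1$.

\emph{Step 1: the local scale.} With the operator norm on the Hessian, set
\[
r(x):=\max\{h,\ f(x)^{1/4},\ |\nabla^2f(x)|^{1/2}\}\leq C\quad\mbox{and}\quad f_x(y):=r(x)^{-4}f(x+r(x)y).
\]
The derivatives of $f_x$ of each order $j\geq4$ are uniformly bounded, and $f_x(0),|\nabla^2f_x(0)|\leq1$. Since $f_x(\pm y)\geq0$, Taylor's formula bounds the odd part of the cubic Taylor polynomial on the unit ball, and thus its coefficients. So the derivatives of $f_x$ of each order are uniformly bounded on the unit ball. In particular, there is $c_0\in(0,1]$ with
\begin{equation}\label{eq_slow}
r(x)/2\leq r(y)\leq2\,r(x)\quad\mbox{whenever}\quad|y-x|\leq c_0\,r(x).
\end{equation}

\emph{Step 2: the local decomposition.} The stabilizer $\Gamma_x$ is generated by reflections. It acts linearly on $y$ and leaves $f_x$ invariant. We claim that there is $c_1\in(0,c_0]$ such that the conclusion of the theorem holds for $f_x$ on the ball $|y|<c_1$, with $\Gamma_x$ and $h/r(x)$ in place of $\Gamma$ and $h$.

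Let $\tau\in(0,1)$ be a small constant, fixed below. If $r(x)=h$, the empty family will do. If $f_x(0)\geq\tau$, we take $(\sqrt{f_x},0)$ with scale $1$, on a ball where $f_x\geq\tau/2$. In the remaining case, $f_x(0)<\tau$ and $|\nabla^2f_x(0)|=1$. For $|y|\leq1$, we have
\[
0\leq f_x(y)\leq\tau+\sprod{\nabla f_x(0),y}+C|y|^2,\qquad
0\leq f_x(y)+f_x(-y)\leq2\tau+\sprod{\nabla^2f_x(0)y,y}+C|y|^4.
\]
Thus $|\nabla f_x(0)|\leq C\sqrt\tau$, and $-1$ is not an eigenvalue of the Hessian if $\tau$ is small. So the eigenspace $U$ of the eigenvalue $1$ is nonzero. It is stable under $\Gamma_x$.

Write $y=s+t$ with $s\in U$ and $t\in U^\perp$. Choose a constant $a\leq1/2$ such that $\nabla_s^2f_x\succeq\frac12I$ for $|s|,|t|\leq a$. Then choose $b\leq a/2$ and $\tau$ so small that $|\nabla_sf_x(t)|\leq a/8$ for $|t|\leq2b$. For such $t$, the function $s\mapsto f_x(s+t)$ has a unique minimizer $\xi(t)$ on $|s|\leq a$, and $|\xi(t)|\leq a/2$. By the implicit function theorem, $\xi$ is smooth with uniformly bounded derivatives of each order. By uniqueness, it commutes with $\Gamma_x$. Taylor's formula gives
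\[
f_x(s+t)=F(t)+|X(s+t)|^2,\qquad F(t):=f_x(\xi(t)+t),\qquad X:=B^{1/2}(s-\xi(t)),
\]
where
\[
B:=\int_0^1(1-\lambda)\,\nabla_s^2f_x\big(\xi(t)+\lambda(s-\xi(t))+t\big)\,\mathrm d\lambda\succeq\tfrac14I .
\]
The map $(0,X)$ is $\Gamma_x$--equivariant with bounded derivatives. We give it the scale $1$.

Each reflection in $\Gamma_x$ acts on $U^\perp$ as a reflection or trivially. Up to isometry, only finitely many reflection groups on $U^\perp$ arise in this way. We multiply $F$ by a nonnegative radial cutoff, which equals $1$ for $|t|\leq b$ and is supported in $|t|<2b$, and apply the induction hypothesis with $h/r(x)$. We regard the resulting maps as maps into $\R\oplus V$ that do not depend on $s$. Together with $(0,X)$, they prove the claim.

\emph{Step 3: balls adapted to the walls.} We claim that there is $c_2>0$ such that every $x$ admits a point $x'$ and a radius $\varepsilon$ with
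\begin{equation}\label{eq_ball}
c_2\,r(x)\leq\varepsilon\leq c_1r(x)/4,\qquad|x-x'|\leq\varepsilon/4,
\end{equation}
for which all walls that meet the open ball $B(x',2\varepsilon)$ pass through $x'$.

Let $L_y$ be the intersection of the walls through $y$, with $L_y=V$ if there are none. Only finitely many directions of walls occur. Moreover, the distance from $L_y$ to a wall disjoint from it is bounded below, uniformly in $k\geq1$. Hence there is $K\geq1$ with the following property: if a wall $H$ has distance $\delta\leq1/K$ from $y$, then $L_y\cap H$ contains a point within $K\delta$ of $y$. Start with $x'=x$ and $\varepsilon=c_2r(x)$. As long as some wall $H$ meets $B(x',2\varepsilon)$ and misses $x'$, move $x'$ by at most $2K\varepsilon$ into $L_{x'}\cap H$ and multiply $\varepsilon$ by $16K$. This preserves $|x-x'|\leq\varepsilon/4$ and lowers $\dim L_{x'}$. So there are at most $\dim V$ steps, and the claim holds for small $c_2$.

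A closed chamber that meets $B(x',2\varepsilon)$ contains $x'$, and it meets each orbit only once. Thus the ball contains no other point of $\Gamma x'$. Consequently, distinct images of $B(x',\varepsilon)$ under $\Gamma$ are disjoint. By \eqref{eq_slow} and \eqref{eq_ball}, we also have $\varepsilon<c_1r(x')$.

\emph{Step 4: gluing.} Choose a maximal family of points $x_j$ with
\[
\mathrm{dist}(x_i,\Gamma x_j)\geq\tfrac18c_2\max\{r(x_i),r(x_j)\}\quad\mbox{for }i\neq j,
\]
and take $x_j',\varepsilon_j$ from Step 3. By maximality and \eqref{eq_slow}, the sets $\Gamma B(x_j',\varepsilon_j/2)$ cover $V$. If $y\in\Gamma B(x_j',\varepsilon_j)$, then $r(x_j)$ and $r(y)$ differ by a factor of at most $2$, and $\Gamma x_j$ has a point within $2r(y)$ of $y$. By comparing volumes, this happens for at most $C$ indices $j$.

Rescale a fixed radial bump function so that it equals $1$ on $B(x_j',\varepsilon_j/2)$ and has compact support in $B(x_j',\varepsilon_j)$. Let $\psi_j$ be its $\Gamma$--invariant extension and $\zeta_j:=\psi_j/(\sum_i\psi_i^2)^{1/2}$. Then $\sum_j\zeta_j^2=1$ and $\norm{\nabla^l\zeta_j}\leq Cr(x_j')^{-l}$ for $l\leq4$.

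Let $x=x_j'$, and let $G$ be a map with scale $\tilde r\in[h/r(x),C]$ from Step 2. The map
\[
y\mapsto\zeta_j(y)\,r(x)^2\,G\big((y-x)/r(x)\big)
\]
on $B(x,\varepsilon_j)$ is $\Gamma_x$--equivariant. We extend it equivariantly to the images of this ball, and by zero elsewhere. By the Leibniz rule, it satisfies \emph{2.}\ with the scale $r(x)\tilde r\in[h,C]$. We get \emph{3.}\ from the bounded overlap, and \emph{1.}\ by summing the local errors $Cr(x)^4(h/r(x))^4$ with the weights $\zeta_j^2$. Finally, only the finitely many $j$ with $r(x_j')>h$ contribute.
\end{proof}

\subsection{From smooth squares to Chebyshev certificates}

\begin{proof}[Proof of Theorem \ref{thm_main} (2)]
After subtracting $f^*$, we may assume $f\in\F_k$, $f^*=0$ and $\norm f\leq2$. Let $N\geq k$ be an integer and $h:=k/N$. We construct
\begin{equation}\label{eq_goal}
g\in\QM(\PP)_{N+C}\cap\F_{2N}\quad\mbox{with}\quad\norm{f-g}\leq Ch^\kappa.
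\end{equation}
This suffices. Indeed, for $N=\lfloor d/C\rfloor$ and feasible $\LL$, Theorem \ref{thm_sup} gives $\LL(f)\geq\LL(f-g)\geq-Ch^\kappa$.

The function $\tilde f(x):=f(x/k)$ is invariant under $\Gamma=\W\ltimes k\Lambda$, and $\norm{\nabla^j\tilde f}\leq2C^j$ by Bernstein's inequality. For a smooth equivariant map $G$, write $G^\flat:=\Phi_{1/h}*G$. Then $G^\flat(k\,\cdot)$ is an equivariant trigonometric polynomial of degree at most $N$. With $R:=G-G^\flat$, we have
\begin{equation}\label{eq_square}
|G|^2-|G^\flat|^2=2\sprod{G,R}-|R|^2.
\end{equation}

Let $\kappa=4$, and take the maps $G_i$ from Theorem \ref{thm_FP} for $\tilde f$. As the moments of $\Phi$ vanish, Taylor's formula gives $\norm{G-G^\flat}\leq Ch^4\norm{\nabla^4G}$ for maps into any Euclidean space, with $C$ independent of its dimension. Hence $|G_i|\,|R_i|\leq Cr_i^2\,h^4r_i^{-2}=Ch^4$, and at most $C$ of these terms are nonzero at any point. The combined map $(G_i)_i$ has fourth derivatives bounded by $Ch^{-2}$, again by the bounded overlap. So $\sum_i|R_i|^2\leq Ch^4$. By \eqref{eq_square} and Lemma \ref{lem_fields}, the invariant $g:=\sum_i|G_i^\flat(k\,\cdot)|^2$ satisfies \eqref{eq_goal}.

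For $\kappa=2$, one square is enough. Let $G:=(\tilde f+h^2)^{1/2}\geq h$. A nonnegative function with bounded Hessian satisfies $|\nabla\tilde f|^2\leq C\tilde f$. Hence $|\nabla G|\leq C$ and $|\nabla^2G|\leq C/G$. It follows that $G(x)\leq(1+C|y|)\,G(x+hy)$, and so
\[
|\nabla^2G(x+hy)|\leq C(1+|y|)/G(x).
\]
Taylor's formula now gives $|R(x)|\leq Ch^2/G(x)\leq Ch$. By \eqref{eq_square}, $g:=G^\flat(k\,\cdot)^2$ satisfies \eqref{eq_goal}.
\end{proof}

\begin{remark}
For $\PG$, the proofs of statements 1 and 2 also apply to reducible root systems, with any $\W$--invariant norm as the degree, because $\sigma$ preserves the irreducible components. For $\mathrm A_1\times\ldots\times\mathrm A_1$, one recovers the rate $d^{-4}$ on the cube from \emph{\cite{Opt}}.
\end{remark}

\section{Lower bounds for the error of the hierarchy}\label{sec_lower}

A certificate of order $d$ is almost a polynomial of low degree at scales much smaller than $1/d$. We compare this polynomial with the leading form of $f$ at a minimizer. Derivative estimates were first used for such lower bounds by Stengle \cite{Ste}, and later by Baldi and Slot \cite{BS}.

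\subsection{Rescaling a certificate}

We write $G^{[e]}$ for the Taylor polynomial of order $e$ of a map $G$ at $0$. For polynomials of bounded degree, pointwise convergence is the same as convergence of the coefficients.

\begin{lemma}\label{lem_taylor}
Let $G_j$ be finite sums of exponentials on $\R^n$, with values in Euclidean spaces of any dimension and real frequencies of norm at most $\beta_j\to0$. If $|G_j(y)|\leq K(1+|y|)^e$ with $K$ independent of $j$, and $|G_j|^2\to q$ pointwise, then $|G_j^{[e]}|^2\to q$.
\end{lemma}
\begin{proof}
We may assume $\beta_j>0$, and have $G_j=\Phi_{C\beta_j}*G_j$. Differentiating the kernel gives
\[
|\nabla^{e+1}G_j(y)|\leq CK\beta_j^{e+1}(1+|y|+1/\beta_j)^e,
\]
which tends to $0$ locally uniformly. Hence $|G_j-G_j^{[e]}|\to0$ pointwise.
\end{proof}

A \textbf{certificate} is a map $G=(p_1,\ldots,p_l,Y_1,\ldots,Y_l)$ with $p_i\in\R[z]$ and $Y_i\in\bigcup_N\X_N(\PP)$. Every element of $\QM(\PP)_d$ equals $|G|^2$ for a certificate of degree at most $Cd$. We say that a form $q$ of degree $2e$ is \textbf{attainable} at $v$ if $|G_j^{[e]}|^2\to q$ for some maps $G_j(y)=H_j(v+\delta_jy)$, where the $H_j$ are certificates and $\delta_j\to0$.

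\begin{lemma}\label{lem_attain}
Let $f\in\F_{k_0}$ be nonnegative, and let $v\in\R^n$ satisfy $\ell_0v\in\Lambda$ for an integer $\ell_0\geq1$. Assume that $f(v+y)=q(y)+O(|y|^{2e+1})$ for a form $q$ of degree $2e\geq2$ that is not attainable at $v$. Then there is $c_f>0$ with
\[
f^*-f^d\geq c_f\,d^{-2e}\quad\mbox{and}\quad E_\PP(k,d)\geq c_f\,(k/d)^{2e}\qquad\mbox{for }k\geq k_0,\ d\geq\max\{k,D\}.
\]
\end{lemma}
\begin{proof}
For positive $\ell\equiv1\pmod{\ell_0}$, put $f_\ell:=f(\ell\,\cdot)\in\F_{\ell k_0}$. Then $f_\ell^*=0$, $\norm{f_\ell}=\norm f$ and $f_\ell(v+y)=f(v+\ell y)$. It suffices to bound $-(f_\ell)^d\,(d/\ell)^{2e}$ away from $0$ for $d\geq\max\{\ell k_0,D\}$. The two assertions then follow by taking $\ell=1$ and the largest such $\ell\leq k/k_0$.

Otherwise, there are $\ell_j\leq d_j$ and $\varepsilon_j>0$ with $\varepsilon_j(d_j/\ell_j)^{2e}\to0$ and $f_{\ell_j}+\varepsilon_j=|H_j|^2$, for certificates $H_j$ of degree at most $Cd_j$. Choose $\delta_j>0$ with $\delta_jd_j\to0$ and $\varepsilon_j/(\delta_j\ell_j)^{2e}\to0$. For $G_j(y):=(\delta_j\ell_j)^{-e}H_j(v+\delta_jy)$, we get
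\[
|G_j(y)|^2=\frac{f(v+\delta_j\ell_jy)+\varepsilon_j}{(\delta_j\ell_j)^{2e}}\to q(y).
\]
Since $f(v+y)/|y|^{2e}$ is bounded on $\R^n\setminus\{0\}$, Lemma \ref{lem_taylor} shows that $q$ is attainable, a contradiction.
\end{proof}

\subsection{The quadratic obstruction in types A, B, D and G}

For every Hermite matrix, $\rho:=\mu_1-\mu_2$ is a root. It has maximal length except in type $\mathrm C$, and this is what separates the two rates. Put $a:=\rho^\vee$ and $v:=\rho^\vee/2$, and choose $b\in\R^n$ with $\sprod{\mu_1,b}=\sprod{\mu_2,b}=1$.

\begin{lemma}\label{lem_quadratic}
Let $\PP=\PH$. Every quadratic form $q$ that is attainable at $v$ satisfies $q(a)\leq q(b)$.
\end{lemma}
\begin{proof}
We have $(\sprod{\mu_s,a})_s=(1,-1,0,\ldots,0)$, so the angles at $v$ are $(\pi,-\pi,0,\ldots,0)$. The point $v$ lies on the wall $\sprod{\rho,u}=1$, and therefore $\partial_ap(v)=0$ for all $p\in\R[z]$. An element $Y\in\X_N(\PH)$ has components $\sin\theta_s\,Q(z,\cos\theta_s)$ for a polynomial $Q$. All sines vanish at $v$. Comparing the first two components gives
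\[
|\partial_aY(v)|^2=8\pi^2\,Q(z(v),-1)^2\leq|\partial_bY(v)|^2.
\]
Thus $|\partial_aH(v)|\leq|\partial_bH(v)|$ for every certificate $H$. The quadratic part of $|G_j^{[1]}|^2$ is $y\mapsto|\partial_yG_j(0)|^2$, and the inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (3) for $\kappa=2$]
The stabilizer $\W_v$ of $v$ modulo $\Lambda$ is generated by the reflections in the roots $\beta$ with $\sprod{\beta,v}\in\Z$. As $\rho$ has maximal length, $|\sprod{\beta,\rho^\vee}|\leq1$ for $\beta\neq\pm\rho$. So these roots are $\pm\rho$ and the roots orthogonal to $\rho$, and $\W_v$ maps $\rho$ to $\pm\rho$.

By interpolation, there is a real trigonometric polynomial $\phi$ with $\phi(v+y)=\sprod{\rho,y}+O(|y|^2)$ whose value and gradient vanish at the other points of $\W v$ modulo $\Lambda$. Then $f(u):=\sum_{A\in\W}\phi(Au)^2$ is a nonnegative invariant with
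\[
f(v+y)=q(y)+O(|y|^3),\qquad q(y)=|\W_v|\,\sprod{\rho,y}^2.
\]
Since $q(b)=0<q(a)$, Lemmas \ref{lem_attain} and \ref{lem_quadratic} give the claim.
\end{proof}

In three of the four types, this behavior persists under perturbation of the objective function.

\begin{corollary}\label{cor_open}
Let $\PP=\PH$ in type $\mathrm B$, $\mathrm D$ or $\mathrm G$. For large $k$, there is a nonempty open set of $f\in\F_k$ with $f^*-f^d=\Theta(d^{-2})$. In particular, finite convergence is not generic.
\end{corollary}
\begin{proof}
In these types, $\rho$ and the roots orthogonal to it span $\R^n$. So $\W_v$ fixes no nonzero vector, and $v$ is a critical point of every invariant. The function $\psi:=\sum_i(1-\Re\cc_{\omega_i})\geq0$ vanishes only on $\Lambda$, with positive definite Hessian. Add a small positive multiple of $\prod_{v'}\psi(u-v')$ to the function $f$ above, where $v'$ runs over $\W v$ modulo $\Lambda$. The sum is minimal only on the orbit of $v$. Its Hessian form $q$ at $v$ is positive definite with $q(a)>q(b)$. These properties are open in $\F_k$. Now apply Lemmas \ref{lem_attain} and \ref{lem_quadratic} and Theorem \ref{thm_main} (2).
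\end{proof}

\begin{example}
For $\mathrm B_2$, consider the linear objective function
\[
f=1+z_1+2z_2=(\cos\pi u_1+\cos\pi u_2)^2.
\]
At $v=(1/2,-1/2)$, its leading form is $\pi^2(y_1-y_2)^2$, while $a=(1,-1)$ and $b=(1,1)$. So the error with the Hermite matrix of $\mathrm B_2$ is $\Theta(d^{-2})$. After a linear change of variables, the same function is an invariant of $\mathrm C_2$. With that Hermite matrix, the error is $O(d^{-4})$.
\end{example}

\subsection{The quartic obstruction}

Our example is the squared Weyl denominator. Near a right--angled corner, it behaves like the polynomial $(1-z_1^2)(1-z_2^2)$, which is used on the square in \cite{BS,Opt}.

\begin{proof}[Proof of Theorem \ref{thm_main} (3) for $\kappa=4$]
Since $n\geq2$ and $\Roots\neq\mathrm A_2$, the extended Dynkin diagram has two nonadjacent nodes. So two facets of the fundamental alcove are orthogonal. Let $v$ be the barycenter of their intersection. A positive integer multiple of $v$ lies in $\Lambda$, and exactly two walls pass through $v$. Choose orthonormal coordinates $y$ centered at $v$, in which these walls are $y_1=0$ and $y_2=0$. The invariant
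\[
f(u):=\prod_{\rho>0}\sin^2(\pi\sprod{\rho,u})
\]
has the leading form $q=\lambda\,y_1^2y_2^2$ at $v$, with $\lambda>0$.

All vector fields in a certificate are now equivariant. Hence each coordinate of a certificate is even in $y_1$ or even in $y_2$, and its Taylor series has no term $y_1y_2$. Suppose that $q$ is attainable. On the plane of $y_1$ and $y_2$, the quadratic part of $G_j^{[2]}$ is $A_jy_1^2+B_jy_2^2$ for some vectors $A_j,B_j$. The quartic coefficients of $|G_j^{[2]}|^2$ give $|A_j|^2\to0$, $|B_j|^2\to0$ and $2\sprod{A_j,B_j}\to\lambda$. This is impossible, so Lemma \ref{lem_attain} applies.
\end{proof}

\begin{remark}
The rates do not change if one adds the constraint $n-|z|^2\geq0$, as proposed in \emph{\cite[Remark 3.2]{HMMR}}. This is clear for the upper bounds. Since $1-|\cc_\mu|^2$ is the average of the $|\ee^{A\mu}-\cc_\mu|^2$, we can write $n-|z|^2=|Z|^2$ for a fixed trigonometric map $Z$. Certificates then acquire components $pZ$ with $p\in\R[z]$. We have $Z(v)\neq0$ at both points $v$ above, since otherwise all roots would be integral on $v$. Furthermore,
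\[
\partial_a(pZ)(v)=p(v)\,\partial_aZ(v),\quad\mbox{respectively}\quad\partial_1\partial_2(pZ)(v)=p(v)\,\partial_1\partial_2Z(v).
\]
These contributions vanish in the limit, because $|G_j(0)|\to0$.
\end{remark}

From rank $3$ on, the exponent $4$ cannot be improved by any choice of the matrix. The obstruction is a nonnegative quartic that is not a sum of squares, as in \cite{BBCP,Opt}.

\begin{proposition}\label{prop_any}
Let $n\geq3$, and let $\PP$ be any symmetric matrix polynomial that is positive semi--definite on $\T$. Define $E_\PP$ with the bounds $f^d_{\mathrm{sos}}$ of \emph{\cite{HMMR}} for this matrix. For $k:=4\max_i\deg\omega_i$, we have $\liminf_{d\to\infty}d^4E_\PP(k,d)>0$.
\end{proposition}
\begin{proof}
The fraction field of the real trigonometric polynomials is the field of rational functions in the $\tan(\pi\sprod{\omega_i,u})$. Diagonalize $\PP$ by congruence over this field. By Artin's theorem, the diagonal entries are sums of squares. Clearing denominators gives $w^2\PP=\mathbf Z^t\mathbf Z$ for a trigonometric polynomial $w\neq0$ and a trigonometric matrix $\mathbf Z$. Choose $v$ with $w(v)\neq0$ at which the Jacobian $\mathbf J$ of $z$ is invertible. The polynomial
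\[
q(y):=1+y_1^2y_2^2+y_2^2y_3^2+y_3^2y_1^2-4y_1y_2y_3
\]
is nonnegative and not a sum of squares \cite{CL}. For $0<\delta\leq1$, the invariants $f_\delta:=\delta^4q((z-z(v))/\delta)\in\F_k$ are nonnegative and uniformly bounded.

If the statement fails, there are $d_j\to\infty$ and $0<\varepsilon_j=o(d_j^{-4})$ such that $f_\delta+\varepsilon_j\in\QM(\PP)_{d_j}$ for all $\delta$. Choose $\delta_j$ with $\delta_jd_j\to0$ and $\varepsilon_j/\delta_j^4\to0$. We can write $w^2(f_{\delta_j}+\varepsilon_j)=|H_j|^2$ with trigonometric maps $H_j$ of degree $O(d_j)$. By Lemma \ref{lem_taylor} for $G_j(y):=\delta_j^{-2}H_j(v+\delta_jy)$, the polynomial $w(v)^2q(\mathbf Jy)$ is a limit of sums of squares of quadratics. These form a closed cone, a contradiction.
\end{proof}

\section{Consequences for spectral bounds}\label{sec_spectral}

Let $S\subseteq\R^n\setminus\{0\}$ be compact and centrally symmetric, and join two points of $\R^n$ if their difference lies in $S$. For every symmetric probability measure $\mathcal B$ on $S$, the measurable chromatic number of this graph is at least $1-1/\inf\widehat{\mathcal B}$ \cite{BdCOV}. We estimate the error made in \cite{HMMR} when this bound is computed, and determine its optimum for the hexagon.

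\subsection{Optimizing over discrete measures}

Let $S$ be $\W$--invariant and contain a weight. For a probability vector $c$ on the dominant weights in $S$, put $f_c:=\sum_\mu c_\mu\Re\cc_\mu$. In \cite[\S4.1]{HMMR}, the value $F(S):=\max_c(f_c)^*$ is approximated by the semi--definite program $F(S,d):=\sup_c(f_c)^d$.

\begin{corollary}
If the weights in $S$ have degree at most $k$ and $d\geq Ck$, then
\[
0\leq F(S)-F(S,d)\leq C\,(k/d)^\kappa,
\]
where $C$ does not depend on $S$.
\end{corollary}
\begin{proof}
We have $f_c\in\F_k$ and $\norm{f_c}\leq1$. Apply Theorem \ref{thm_main} (2) to an optimal $c$.
\end{proof}

It is observed in \cite[\S4.5]{HMMR} that a dilated polytope, which carries more weights, requires a higher order. By the corollary, an order proportional to the dilation factor gives any prescribed accuracy.

\subsection{The regular hexagon}

The measure with mass $1/3$ on the vertices and mass $2/3$ on the midpoints of the edges of the hexagon gives the bound $25/7$ \cite[\S4.4.1]{HMMR}. The computations there suggest that it is optimal. We prove this for all nonnegative measures, discrete or not.

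\begin{proposition}
Every symmetric probability measure $\mathcal B$ on the boundary of a regular hexagon satisfies $\inf\widehat{\mathcal B}\leq-7/18$. Hence the best spectral bound from such measures is $25/7$.
\end{proposition}
\begin{proof}
With $\mu_1,\mu_2,\mu_3$ as for $\mathrm A_2$, let the vertices be $\pm2\mu_s$. The boundary consists of the points $x=\mu_i-\mu_j+t\mu_l$ with $\{i,j,l\}=\{1,2,3\}$ and $|t|\leq1$. The average of $\cos(2\pi\sprod{x,u})$ over the permutations of the angles $(\theta_1,\theta_2,\theta_3)$ of $u$ is
\[
\tfrac13\big(\cos(\theta_2-\theta_3)\cos t\theta_1+\cos(\theta_3-\theta_1)\cos t\theta_2+\cos(\theta_1-\theta_2)\cos t\theta_3\big).
\]
Let $\alpha:=\arccos(-1/4)$. Give mass $4/9$ to the permutations of $(\alpha,-\alpha,0)$ and mass $5/9$ to those of $(\pi/3,\pi/3,-2\pi/3)$. With $s:=1-\cos(\pi t/3)\in[0,1/2]$, the average of $\cos(2\pi\sprod{x,u})$ is then
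\[
-\tfrac7{18}-\tfrac2{27}\,g(s),\qquad g(s):=5s(1-s)-1+\cos t\alpha.
\]
If $g\geq0$, then integration over $x$ shows that an average of $\widehat{\mathcal B}$ is at most $-7/18$.

Put $\nu:=3\alpha/\pi\in(1,2)$. The classical expansion $\cos t\alpha={}_2F_1(-\nu,\nu;\frac12;\frac s2)=\sum_jb_js^j$ has $b_0=1$ and
\[
b_{j+1}=\frac{j^2-\nu^2}{(j+1)(2j+1)}\,b_j.
\]
So $0<b_2<2$ and $0<b_{j+1}\leq b_j/2$ for $j\geq2$. On $(0,1/2]$, the derivative of $g(s)/s$ is therefore at most $-5+2\sum_{j\geq2}(j-1)4^{2-j}=-5+32/9<0$. Since $g(1/2)=0$, we conclude that $g\geq0$.
\end{proof}

\section*{Conclusion}

The Chebyshev hierarchy converges without any hypothesis. With the Hermite matrix, its worst error is now known up to constants in all types, jointly in the degree and the order. The Gram matrix, which is no larger, restores the quartic rate wherever the Hermite matrix loses it.

Two questions remain open. For $\mathrm A_2$ with the Gram matrix, we have proved the bound $O((k/d)^4)$ but no matching lower bound, and the true exponent may be larger. Moreover, we have not estimated how the constants grow with the rank.

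\end{document}
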